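\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{A Greedy Proof of the Lower Bound for\\ Posted-Price Interpolation Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the communication needed to choose good posted prices in a combinatorial auction with $m$ items. Braverman, Mao and Weinberg~\cite{BMW16} proved that, even for additive bidders, selecting a non-adaptive posted-price mechanism with approximation ratio $o(\log m/\log\log m)$ takes $m^{1-\epsilon}$ bits per bidder, for every $\epsilon>0$. This is the theorem behind the near-optimality of the single-bid mechanism of Devanur et al.~\cite{DMSW15}.

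We give a short deterministic proof of the full theorem. One item can be given $n^2$ possible value vectors, arranged in a grid so that any pricing sells the item to its highest bidder at most once per diagonal. We then choose the items' values greedily, one item at a time. The proof needs no distribution over profiles and no concentration of the optimal welfare, and it quotes no outside result.
\end{abstract}

\section{Introduction}

A combinatorial auction divides $m$ items among $n$ bidders with private valuations, with the aim of maximizing the total value of the allocation, or \emph{welfare}. Posting prices is among the simplest ways to run one: the bidders arrive in turn, and each takes her favorite set of unsold items. This leaves nothing to strategize about, but a seller who knows nothing of the bidders cannot expect to pick good prices.

The single-bid mechanism of Devanur, Morgenstern, Syrgkanis and Weinberg~\cite{DMSW15} lets the bidders pick them. Each bidder names one number, which becomes her price per item, and higher numbers are served first. The price of anarchy is $O(\log m)$ for subadditive bidders. Braverman, Mao and Weinberg~\cite{BMW16} viewed this auction as an example of an \emph{interpolation mechanism}, in which a preliminary protocol selects a truthful mechanism to run. They showed that little is gained by allowing a separate price for every bidder and item, even together with $m^{1-\epsilon}$ preliminary bits per bidder. The ratio stays $\Omega(\log m/\log\log m)$, already for additive bidders.

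Their proof, the only earlier one we know of, is probabilistic. It draws each item's values from a distribution tuned so that many scales of value contribute equally to the expected optimum. It computes the expected welfare of a pricing by locating, at each scale, the first bidder with a low price. It then applies one Chernoff bound to the welfare of the pricing, another to the optimal welfare, and a union bound over transcripts.

\subsection{Our Results}

We prove the same theorem by writing down a hard profile item by item. The whole argument is Lemma~\ref{lem:item} and the proof of Theorem~\ref{thm:main}.

\paragraph{Single-Price Mechanisms.} In Section~\ref{sec:single} we list $n^2$ \emph{types} of item, and show that any pricing obtains at most a $3/n$ fraction of an item's highest value on average over the list. The types are those of~\cite{BMW16}, spaced slightly further apart so that ties do not matter. The diagonal argument that we use is a shortcut to a count made there. The lower bound of~\cite{BMW16} for mechanisms with one price per bidder follows at once.

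\paragraph{Non-Adaptive Posted-Price Mechanisms.} In Section~\ref{sec:many} we prove the main theorem. Each mechanism that the protocol might select gets a weight that grows with its welfare so far. The next item gets a type on which the mechanisms do badly in weighted average. We compare welfare with the optimum separately for each item, so it does not matter how often each scale is used. This removes the tuned distribution. It also removes the estimate of the optimum, about which we need only the trivial bound $\OPT\ge nm$. The proof covers every large $m$, randomized orders and prices, and arbitrary tie-breaking, and all values in it are positive integers.

\subsection{Discussion}

The weighting rule is the standard one of multiplicative weights~\cite{LW94,AHK12}. Our use of it is closest to the packing algorithm of Young~\cite{You95}, who built on Raghavan's pessimistic estimators~\cite{Rag88}. Young observed that the elementary inequalities behind a Chernoff bound can drive a greedy construction that never refers to the underlying distribution. Our contribution is to see that, applied to the fraction of each item's value that a pricing obtains, this idea makes both the distribution and the lower-tail estimate of~\cite{BMW16} unnecessary. In a related spirit, Mikkelsen~\cite{Mik16} uses information theory to extend lower bounds for randomized online algorithms to algorithms with sublinear advice.

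The paper~\cite{BMW16} also adapts earlier lower bounds for maximal-in-range, value query and computationally efficient mechanisms to the interpolation setting. Those results are independent of the posted-price theorem, and we do not treat them.

\section{Preliminaries}

Logarithms are to base $2$. All bidders are \emph{additive}: bidder $i$ has a value $v_{ij}$ for item $j$, and values a set $S$ at $\sum_{j\in S}v_{ij}$. The matrix $(v_{ij})$ is the \emph{profile}, and its optimal welfare is $\OPT=\sum_j\max_i v_{ij}$.

A deterministic \emph{non-adaptive posted-price mechanism} consists of an order of the bidders and a price $p_{ij}$ for each bidder $i$ and item $j$. On her turn, bidder $i$ buys every unsold item with $v_{ij}>p_{ij}$ and no item with $v_{ij}<p_{ij}$. She may resolve ties in any way. A general non-adaptive posted-price mechanism is a probability distribution over deterministic ones, and its welfare means its expected welfare. It is a \emph{single-price} mechanism if $p_{ij}$ never depends on $j$.

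\subsection{Interpolation Mechanisms}

\begin{definition}[\cite{BMW16}]
A \emph{non-adaptive posted-price interpolation mechanism} runs a communication protocol among the bidders (phase one), and then runs a non-adaptive posted-price mechanism determined by the transcript (phase two). It \emph{guarantees approximation ratio $\alpha$} if there are phase-one strategies under which, with truthful play in phase two, the expected welfare is at least $\OPT/\alpha$ on every profile.
\end{definition}

We write $P$ for the set of mechanisms that phase one can select. If each bidder sends at most $C$ bits, there are at most $2^{nC}$ transcripts, so $|P|\le 2^{nC}$. We use nothing else about the protocol.

\subsection{Connection to Price of Anarchy and Stability}\label{sec:poa}

For a given solution concept, the \emph{price of anarchy} is the largest ratio, over profiles, of $\OPT$ to the welfare of the worst equilibrium. The \emph{price of stability} uses the best equilibrium instead. As in~\cite{BMW16}, bidders are strategic in phase one and truthful in phase two.

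Any behavior in phase one yields a distribution over $P$. Suppose, then, that on some profile every $M\in P$ has welfare at most $\OPT/\alpha$. It follows that the approximation ratio is at least $\alpha$, and so are the prices of anarchy and stability for any solution concept that exists on that profile.

\section{Single-Price Mechanisms}\label{sec:single}

We begin by looking at one item, for which any mechanism posts just one price per bidder. Let $n\ge2$ and $H=(n+1)^n$. A \emph{type} is a pair $t=(i,k)$ with $1\le i\le n$ and $0\le k<n$. An item of this type is worth
\[
\tp(t)=n(n+1)^k \ \text{ to bidder $i$,}\qquad\text{and}\qquad (n+1)^k\ \text{ to every other bidder.}
\]
All these values are integers between $1$ and $H-1$.

For a deterministic mechanism $M$, let $w_j(M,t)$ be the value of item $j$ to its buyer when the item has type $t$ (zero if it is unsold), with ties resolved to make this value as large as possible. Since bidders are additive, it does not depend on the other items. For a randomized $M$, take the expectation. Thus $0\le w_j(M,t)\le H$, and if the items have types $t_1,\ldots,t_m$, then $M$ has welfare at most $\sum_j w_j(M,t_j)$.

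\begin{lemma}\label{lem:item}
For every non-adaptive posted-price mechanism $M$ and every item $j$,
\[
\frac1{n^2}\sum_t\frac{w_j(M,t)}{\tp(t)}\le\frac3n .
\]
\end{lemma}

\begin{proof}
By linearity we may take $M$ deterministic. Number the bidders in the order in which $M$ visits them, which only permutes the types. Call $(i,k)$ a \emph{hit} if item $j$, when given this type, can be sold to bidder $i$.

For $d\ge1$, the types $(i,k)$ and $(i+d,k+d)$ cannot both be hits. The first requires bidder $i$ to accept the item, so $p_{ij}\le n(n+1)^k$. The second requires her to decline it, so $p_{ij}\ge(n+1)^{k+d}$. Hence each of the $2n-1$ diagonals of the grid of types contains at most one hit. A hit contributes $1$ to the sum and any other type contributes at most $1/n$, so the sum is at most $2n+n^2/n=3n$.
\end{proof}

The single-price bound is an immediate consequence. It is not used in Section~\ref{sec:many}.

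\begin{theorem}[{\cite[Section 3]{BMW16}}]\label{thm:single}
Let $m=H-1$, so that $n=\Theta(\log m/\log\log m)$. There is a profile with values in $\{1,\ldots,m\}$ on which every single-price mechanism has welfare at most $(3/n)\OPT$.
\end{theorem}

\begin{proof}
Take $(n+1)^{n-1-k}$ items of each type $(i,k)$, which makes $H-1$ items in all. Each type accounts for a $1/n^2$ share of $\OPT$. For a single-price mechanism, $w_j(M,t)$ does not depend on $j$, so its welfare divided by $\OPT$ is at most the average in Lemma~\ref{lem:item}.
\end{proof}

\section{Non-Adaptive Pricing Mechanisms}\label{sec:many}

When prices may vary between items, the hard profile has to depend on the set $P$. We now construct it.

\begin{theorem}[{\cite[Section 4]{BMW16}}]\label{thm:main}
Fix $0<\epsilon<1$, let $m$ be sufficiently large, and put $n=\lfloor\epsilon\log m/\log\log m\rfloor$. Consider a non-adaptive posted-price interpolation mechanism for $n$ bidders and $m$ items in which each bidder sends at most $m^{1-\epsilon}$ bits in phase one. There is an additive profile with values in $\{1,\ldots,m\}$ on which every $M\in P$ has welfare at most $(6/n)\OPT$.

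Consequently, for every $\epsilon>0$, an approximation ratio of $o(\log m/\log\log m)$ on such profiles requires more than $m^{1-\epsilon}$ bits of first-phase communication per bidder.
\end{theorem}

\begin{proof}
We choose the types $t_1,\ldots,t_m$ of the items in order. After $j$ choices, give each $M\in P$ the weight
\[
x_j(M)=2^{(w_1(M,t_1)+\cdots+w_j(M,t_j))/H},
\]
and let $\Phi_j=\sum_{M\in P}x_j(M)$. Initially $\Phi_0=|P|$.

To choose $t_j$, multiply the inequality of Lemma~\ref{lem:item} by $x_{j-1}(M)$ and sum over $M\in P$. Some type is at most average, so we can pick $t_j$ with
\[
\sum_{M\in P}x_{j-1}(M)\,\frac{w_j(M,t_j)}{\tp(t_j)}\le\frac3n\,\Phi_{j-1}.
\]
Since $2^z\le1+z$ for $0\le z\le 1$, and $1+3z\le e^{3z}\le2^{5z}$ for $z\ge0$,
\[
\Phi_j\le\sum_{M\in P}x_{j-1}(M)\Bigl(1+\frac{w_j(M,t_j)}{H}\Bigr)
\le\Phi_{j-1}\Bigl(1+\frac{3\,\tp(t_j)}{nH}\Bigr)
\le\Phi_{j-1}\,2^{5\,\tp(t_j)/(nH)} .
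\]
The finished profile has $\OPT=\sum_j\tp(t_j)$, so $x_m(M)\le\Phi_m\le|P|\,2^{5\OPT/(nH)}$ for every $M\in P$. Taking logarithms, the welfare of $M$ is at most
\begin{equation}\label{eq:main}
\sum_j w_j(M,t_j)\le\frac5n\,\OPT+H\log|P| .
\end{equation}

It remains to check the parameters. For large $m$ we have $n\ge2$ and $2n+2\le\log m$, so
\[
nH\le(2n+2)^n\le(\log m)^n\le m^\epsilon .
\]
Thus all values lie in $\{1,\ldots,m\}$, and $H\log|P|\le Hnm^{1-\epsilon}\le m$. Every item is worth at least $n$ to someone, so $m\le\OPT/n$. The right side of~\eqref{eq:main} is therefore at most $(6/n)\OPT$.
\end{proof}

The proof also allows phase one a free public random string $r$. Let $P_r$ be the set of mechanisms that can be selected given $r$, and replace each sum over $M\in P$ by $\mathbb{E}_r\sum_{M\in P_r}$. Then $\log\Phi_0\le nm^{1-\epsilon}$, and the choice of types and the bound on $\Phi_j/\Phi_{j-1}$ go through as before. By Jensen's inequality, the expectation over $r$ of the best welfare in $P_r$ is at most $H\log\Phi_m\le(6/n)\OPT$.

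By Section~\ref{sec:poa}, the theorem carries over to equilibria. In particular it applies to the \emph{a priori learnable} mechanisms of~\cite{BMW16}, whose first phase is one simultaneous round of $O(\log m)$ bits per bidder.

\begin{corollary}
Fix $\epsilon>0$ and a solution concept that exists on every additive profile. Every non-adaptive posted-price interpolation mechanism with at most $m^{1-\epsilon}$ bits of first-phase communication per bidder has price of anarchy and price of stability $\Omega(\log m/\log\log m)$.
\end{corollary}

\end{document}
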